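\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conj}[lemma]{Conjecture}

\begin{document}

\title{Freeze-Tag Is Hard to Approximate Below 3,\\ and 3 Is Tight for Crowded Swarms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the \emph{Freeze-Tag Problem (FTP)}, one awake robot must wake a swarm of sleeping robots in a metric space. A robot is woken by a visit, after which it can visit others. The aim is to minimize the time of the last awakening. Arkin, Bender, Fekete, Mitchell, and Skutella proved that it is NP-hard to approximate this time within a factor below $5/3$.

We raise their bound to $3$ and match it on a natural class of instances:
\begin{itemize}
\item For every $\varepsilon>0$, it is NP-hard to approximate the FTP within $3-\varepsilon$. This holds for weighted graphs of bounded degree with one robot per node, and for unweighted graphs of maximum degree three.
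\item Suppose the robots occupy $m$ locations, and each location other than that of the first robot holds at least $c\log^2m$ of them, for an absolute constant $c$. Then a $3$-approximation can be computed in quasi-polynomial time, and in polynomial time if each holds $m^{\Omega(1)}$ robots. The lower bound applies to these instances as well.
\end{itemize}
\end{abstract}

\section{Introduction}

A swarm of $n$ robots is placed in a metric space, for instance on the nodes of a graph with edge lengths. One robot, the \emph{source}, is awake, and the others are asleep. Awake robots move at unit speed, and a sleeping robot wakes as soon as an awake one reaches it. The \emph{Freeze-Tag Problem (FTP)} asks for a schedule of minimum \emph{makespan}, the time by which the whole swarm is awake.

Arkin, Bender, Fekete, Mitchell, and Skutella~\cite{ABFMS} introduced the problem. They showed that no polynomial-time algorithm achieves a factor below $5/3$ on weighted graphs, unless $\mathrm P=\mathrm{NP}$. To our knowledge, this lower bound has not been improved since. We replace $5/3$ by $3$, and we prove that $3$ is the correct constant when the robots sleep in groups of at least polylogarithmic size.

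\paragraph{Related Work.}
The reduction in~\cite{ABFMS} encodes one 3SAT formula in a graph of maximum degree~$5$. The same paper gives approximation schemes for stars with equally populated leaves and for geometric instances, and it lists the inapproximability of unweighted graphs as open. K\"onemann, Levin, and Sinha~\cite{KLS} gave an $O(\sqrt{\log n})$-approximation for arbitrary metrics. Arkin, Bender, Ge, He, and Mitchell~\cite{ABGHM} obtained a constant factor for unweighted graphs with a robot on every node. Later hardness results have concerned exact solutions, for example in the Euclidean plane~\cite{AAY}; see~\cite{BGHLMM} for a recent overview.

For undirected telephone broadcast, Elkin and Kortsarz~\cite{EK} proved hardness within $3-\varepsilon$. In that model the sender stays in place, and we do not use their result. Our starting point is the set cover reduction of Lund and Yannakakis~\cite{LY}.

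Our algorithm first computes a tree of optimal depth that violates the degree bounds. This step uses known methods: the linear program on paths of Bateni, Charikar, and Guruswami~\cite{BCG}, the rounding of Garg, Konjevod, and Ravi~\cite{GKR}, and a second-moment analysis as in Rothvo\ss~\cite{Ro}. Guo et al.~\cite{GKLLVX} obtain a degree violation of the same order for directed Steiner trees. Kamali and Seyed-Javadi~\cite{KS} use such trees, together with a height reduction, for telephone multicast.

\paragraph{Intuition.}
Suppose $k$ robots stand at one place, and each must choose a long road labeled by a set. Many robots sleep at the far end of each road, and from there they can continue to the elements of the set. If $k$ sets cover all elements, nobody has to turn around. If no small cover exists, some element is missed. The obvious remedy is to bring the new robots back and send them down other roads, so that the distance is traveled three times.

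A single choice of this kind gives a weak bound, for two reasons. First, the robots on the unused roads must be woken even when a small cover exists. Second, a missed element can be reached sideways, through a set that it shares with a covered element.

We address the first point by chaining many set cover instances. Waking the unused roads delays nothing further down the chain, whereas the delays caused by missed elements add up. We address the second point by making each location \emph{remember} the last $w$ chosen sets. A sideways move then requires going $w$ stages ahead, until the set is forgotten, and coming back. With either remedy, almost every stage is traveled three times.

Our algorithm uses the first remedy. When every location is well populated, one trip there and back supplies enough robots to correct the error of a rounded linear program.

\subsection{Summary of Results}

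A \emph{site} is a point that initially holds at least one robot, and $m$ denotes the number of sites. An instance is \emph{$q$-crowded} if every site other than that of the source holds at least $q$ robots.

\begin{itemize}
\item For every $\varepsilon>0$, approximating the FTP within $3-\varepsilon$ is NP-hard (Theorem~\ref{th:hard}). This remains so for weighted graphs with one robot per node and degree bounded in terms of $\varepsilon$, for unweighted graphs of maximum degree three, and for $m^\gamma$-crowded instances with $\gamma=\gamma(\varepsilon)>0$.
\item There is a deterministic $3$-approximation for $(c\log^2m)$-crowded instances that runs in quasi-polynomial time. On $m^\gamma$-crowded instances it runs in polynomial time, for every fixed $\gamma>0$ (Theorem~\ref{th:alg} and Corollary~\ref{cor:tight}).
\end{itemize}

Table~\ref{tab} collects the bounds. The lower bound holds for the unrestricted problem. We prove the matching upper bound only for crowded instances.

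\begin{table}[h]
\centering\small
\begin{tabular}{|l|c|c|c|}
\hline
Version & Earlier LB & LB here & Approx.\ factor\\
\hline\hline
Weighted graphs & $5/3$ \cite{ABFMS} & $3$ & $O(\sqrt{\log n})$ \cite{KLS}\\
Unweighted graphs & open in \cite{ABFMS} & $3$ & $O(\sqrt{\log n})$ \cite{KLS}\\
\hline
$(c\log^2m)$-crowded & & $3$ & $3$, quasi-polynomial time\\
$m^\gamma$-crowded & & $\to3$ as $\gamma\to0$ & $3$, polynomial time\\
\hline
\end{tabular}
\caption{``LB'' means that every smaller constant factor is NP-hard to achieve.}
\label{tab}
\end{table}

\subsection{Preliminaries}

We write $d(u,v)$ for distance and $t^*$ for the optimal makespan. As in~\cite{ABFMS}, a node of a graph may hold several robots or none, unless we say otherwise. The number of robots at a site $v$ is $\rho(v)$. The source is at site $v_0$ and is counted in $\rho(v_0)$.

The \emph{depth} of a rooted tree in the metric is the largest total length of a path from the root. Its \emph{height} is the largest number of edges on such a path. Schedules correspond to \emph{wake-up trees}~\cite{ABFMS}. These are spanning trees on the robots, rooted at the source, in which the root has one child and every other robot has at most two. The makespan is the depth of the tree.

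We write $|\varphi|$ for the size of a 3SAT formula $\varphi$.

\section{Hardness of Approximation}

\subsection{Sparse Set Cover Instances}

We use the following standard consequence of the PCP theorem~\cite{ALMSS} and the parallel repetition theorem~\cite{Raz}.

\begin{proposition}\label{prop:lc}
For every $\tau>0$ there are a finite alphabet $\Sigma$, an integer $D$, and a polynomial-time algorithm that maps a 3SAT formula $\varphi$ to a $D$-regular bipartite graph $(U\cup V,F)$ with at least $|\varphi|$ vertices, together with a map $\pi_{uv}:\Sigma\to\Sigma$ for each edge $uv$, $u\in U$, $v\in V$. Say that a labeling $f:U\cup V\to\Sigma$ satisfies $uv$ if $\pi_{uv}(f(u))=f(v)$. If $\varphi$ is satisfiable, some labeling satisfies all edges. Otherwise every labeling satisfies less than a $\tau$ fraction of them.
\end{proposition}

Repeating the clause--variable game for the formulas of Feige~\cite{Fe}, in which every variable occurs five times, gives this statement with a constant degree on each side. To equalize the two degrees, replace every vertex by as many copies as its degree, and every edge by a complete bipartite graph. Choosing a random copy of each vertex shows that the optimum is unchanged.

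We need set cover instances with a large gap and with only $O(k)$ elements, where $k$ is the size of the intended cover. The construction of~\cite{LY} provides them.

\begin{lemma}\label{lem:sc}
For every $C\ge1$ there are an integer $s$ and a polynomial-time algorithm that maps $\varphi$ to a set system $(E,\mathcal S)$ and an integer $k\ge|\varphi|$ such that:
\begin{enumerate}
\item[(a)] Every set has between $1$ and $s$ elements, every element lies in between $1$ and $s$ sets, and $|E|\le sk$.
\item[(b)] If $\varphi$ is satisfiable, then $k$ sets cover $E$.
\item[(c)] Otherwise any family of at most $Ck$ sets leaves more than $k$ elements uncovered.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply Proposition~\ref{prop:lc} with $\tau=1/(32(C+1)^2)$. Let $k=|U|+|V|$ and $E=F\times\{0,1\}^\Sigma$. For $u\in U$, $v\in V$, and $a\in\Sigma$, define
\[
S_{u,a}=\{(uv',x)\in E: x(\pi_{uv'}(a))=0\},\qquad
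S_{v,a}=\{(u'v,x)\in E: x(a)=1\}.
\]
Property (a) holds with $s$ depending only on $D$ and $\Sigma$. If $f$ satisfies all edges, then the $k$ sets $S_{z,f(z)}$ cover $E$. This proves (b).

Suppose the conclusion of (c) fails. Adding one set for each uncovered element gives a cover with at most $(C+1)k$ sets. Let $\Lambda(z)$ be the set of labels $a$ for which $S_{z,a}$ is in this cover.

For each edge $uv$, the sets $\pi_{uv}(\Lambda(u))$ and $\Lambda(v)$ intersect. Otherwise $(uv,x)$ would be uncovered, where $x$ is the indicator function of $\pi_{uv}(\Lambda(u))$. At most $k/4$ vertices have more than $4(C+1)$ labels, and by regularity they meet at most half of the $Dk/2$ edges. Choosing each $f(z)$ uniformly from $\Lambda(z)$ therefore satisfies, in expectation, at least a $\tau$ fraction of the edges. Hence $\varphi$ is satisfiable.
\end{proof}

\subsection{The Layered Graph}

Fix integers $w\ge2$ and $B\ge2$, and let $L=w^2$. We will bound the depth of all spanning trees with at most $B$ children per robot. The FTP needs only $B=2$.

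We use $L$ set systems, each with a gap that is large compared with the constants of the earlier ones. Put $P_0=1$. For $j=1,\dots,L$ in turn, put
\begin{equation}\label{eq:const}
A_j=BL(w+1)P_{j-1}^2,\qquad C_j=2^jP_{j-1}A_j .
\end{equation}
Let $s_j$, $(E_j,\mathcal S_j)$, and $k_j$ be given by Lemma~\ref{lem:sc} for $C=C_j$ and the input formula $\varphi$, and put $P_j=P_{j-1}s_j$. The numbers $A_j,C_j,s_j,P_j$ depend only on $w$ and $B$. For $j>L$ we set $P_j=P_L$ and $k_j=|\varphi|$.

The graph $G$ has layers $0,1,\dots,L+w$. A vertex of layer $i$ is a tuple with the following coordinates, where $j$ ranges over $1,\dots,L$:
\begin{itemize}
\item an element $e_j\in E_j$ for every $j<i$;
\item a set $S_j\in\mathcal S_j$ for every $j$ with $i-w<j\le i$.
\end{itemize}
We require $e_j\in S_j$ whenever both coordinates are present, and every tuple that meets this requirement is a vertex. Two vertices in consecutive layers are joined by an edge of length $1$ if they agree on their common coordinates.

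Thus a robot that moves forward chooses $S_j$ on entering layer $j$ and chooses $e_j\in S_j$ on entering layer $j+1$. It forgets $S_j$ on entering layer $j+w$, but it never forgets $e_j$. Layer $0$ is a single vertex $v_0$, and the last layer is $E_1\times\dots\times E_L$. Every element lies in some set, so every vertex other than $v_0$ has a neighbor in the previous layer. Hence $G$ is connected.

On each vertex of layer $i$ we place
\[
\rho_i=(w+1)P_i\,k_{i+1}
\]
robots. One of the robots at $v_0$ is the source. Since $L$ is constant, the instance can be built in polynomial time.

\subsection{Satisfiable Formulas}

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, then $t^*\le L+2w$.
\end{lemma}

\begin{proof}
For each $j\le L$, fix a cover $\mathcal C_j$ of $E_j$ by $k_j$ sets. For each $e\in E_j$, fix a set $\sigma_j(e)\in\mathcal C_j$ containing $e$. Call a vertex \emph{main} if each of its sets $S_j$ belongs to $\mathcal C_j$ and equals $\sigma_j(e_j)$ whenever $e_j$ is present. All vertices of the first and last layers are main.

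Every main vertex of layer $i+1$ has a main neighbor in layer $i$. To obtain it, delete the coordinates that layer $i$ lacks and restore the forgotten set $S_j$, if there is one, as $\sigma_j(e_j)$. In the other direction, a main vertex of layer $i$ has at most $P_ik_{i+1}$ main neighbors in layer $i+1$, because the only new coordinates are $e_i\in S_i$ and $S_{i+1}\in\mathcal C_{i+1}$. When a main vertex is reached, we send one of its robots to each of these neighbors. All main vertices of layer $i$ are then awake at time $i$, and each has at least $wP_i$ robots left over.

Now let $x$ be a vertex of layer $i$ that is not main. If $i\le L$, choose some $e_i\in S_i$. For $i<j\le L$, choose any $e_j\in E_j$ and put $S_j=\sigma_j(e_j)$. Together with the coordinates of $x$, these choices define a forward path from $x$. Let $y$ be the vertex of this path in layer $i'=\min\{i+w,L+w\}$. All sets of $x$ have been forgotten at $y$, so $y$ is main. We assign $x$ to $y$.

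Given $y$, there are at most $w$ possibilities for $i$. The elements of $x$ can be read off from $y$. Each set $S_j$ of $x$ contains the element $e_j$ of $y$, which leaves at most $s_j$ possibilities for it. Hence at most $wP_{i'}$ vertices are assigned to $y$. Each is within distance $w$ of $y$, so the robots left over at $y$ reach all of them by time $i'+w\le L+2w$.
\end{proof}

\subsection{Unsatisfiable Formulas}

Assume that $\varphi$ is unsatisfiable. Let $\mathcal T$ be any spanning tree on the robots, rooted at the source, with at most $B$ children per robot. For each edge of $\mathcal T$, fix a shortest path in $G$ from the parent to the child, and call it the \emph{route} of that edge.

A \emph{prefix of length $j$} is a tuple in $E_1\times\dots\times E_j$. Let $M_j$ be the number of these, with $M_0=1$. For $1\le j\le L$, consider a route that starts in a layer below $j$ and reaches layer $j$. Its first vertex in layer $j$ contains a prefix $p=(e_1,\dots,e_{j-1})$ and a set $S_j$. We say that the route \emph{opens} the pair $(p,S_j)$ at stage $j$.

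\begin{lemma}\label{lem:open}
At most $A_jM_{j-1}k_j$ pairs are opened at stage $j$.
\end{lemma}

\begin{proof}
For $i\le L$, layer $i$ has at most $M_iP_i$ vertices. Indeed, each of them arises by choosing a prefix of length $i$, choosing for each required index a set that contains the corresponding element, and discarding $e_i$. So layer $i$ holds at most $(w+1)P_i^2M_ik_{i+1}$ robots.

Lemma~\ref{lem:sc}(c) gives $k_{i+1}\le|E_{i+1}|$ for $i<L$. Thus $M_ik_{i+1}\le M_{j-1}k_j$ for every $i<j$, and the layers below $j$ hold at most $L(w+1)P_{j-1}^2M_{j-1}k_j$ robots. Each of these robots starts at most $B$ routes, and each route opens at most one pair at stage $j$.
\end{proof}

We define \emph{missed} prefixes recursively. The empty prefix is missed. A prefix $(p,e)$ of length $j$ is missed if $p$ is missed and $e$ lies in no set $S$ for which $(p,S)$ is opened at stage $j$.

A schedule may concentrate its robots on the missed prefixes. The growth of the gaps in~\eqref{eq:const} ensures that some prefixes are missed all the same.

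\begin{lemma}\label{lem:missed}
For $0\le j\le L$, at least $M_j/(2^jP_j)$ prefixes of length $j$ are missed.
\end{lemma}

\begin{proof}
The claim holds for $j=0$. Let $j\ge1$. By Lemma~\ref{lem:open}, the number of prefixes of length $j-1$ that occur in more than $C_jk_j$ opened pairs is at most
\[
\frac{A_jM_{j-1}}{C_j}=\frac{M_{j-1}}{2^jP_{j-1}} .
\]
By induction, at least twice this many prefixes of length $j-1$ are missed. So at least $M_{j-1}/(2^jP_{j-1})$ missed prefixes occur in at most $C_jk_j$ opened pairs. By Lemma~\ref{lem:sc}, each of them has more than $k_j\ge|E_j|/s_j$ missed extensions. Multiplying the two bounds proves the claim.
\end{proof}

In particular, some prefix $z=(e_1^*,\dots,e_L^*)$ of length $L$ is missed. It is a vertex of the last layer. Take the path in $\mathcal T$ from the source to a robot at $z$ and concatenate its routes. The result is a walk $W$ from $v_0$ to $z$ whose length is at most the depth of $\mathcal T$.

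Let \emph{cut $i$} be the set of edges between layers $i-1$ and $i$. The walk $W$ crosses every cut an odd number of times.

\begin{lemma}\label{lem:cross}
If $j\le L$ and $W$ crosses cut $j$ only once, then $W$ crosses each of the cuts $j+1,\dots,j+w$ at least three times.
\end{lemma}

\begin{proof}
Let $x$ be the first vertex of $W$ in layer $j$, with prefix $p$ and set coordinate $S_j=S$. Before $x$, the walk is in layers below $j$. So the route on which it arrives at $x$ starts below layer $j$, and this route opens $(p,S)$.

After $x$, the walk stays in layers $j$ and above. The coordinates $e_1,\dots,e_{j-1}$ are present in all these layers and cannot change. Hence $p=(e^*_1,\dots,e^*_{j-1})$. Since $(p,e_j^*)$ is missed, we have $e_j^*\notin S$.

Let $x'$ be the last vertex of $W$ in layer $j$, with set coordinate $S_j=S'$. After $x'$, the coordinate $e_j$ is always present, so it equals $e_j^*$. The vertex following $x'$ still has the coordinate $S_j=S'$, because $w\ge2$. Therefore $e_j^*\in S'$, and $S'\ne S$.

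The coordinate $S_j$ cannot change while the walk stays in layers $j,\dots,j+w-1$. Between $x$ and $x'$ the walk does not go below layer $j$, so it must reach layer $j+w$. Thus $W$ goes from layer $j$ to layer $j+w$, returns to layer $j$, and then proceeds to the last layer.
\end{proof}

\begin{lemma}\label{lem:no}
If $\varphi$ is unsatisfiable, then $\mathcal T$ has depth at least $3L-2w$.
\end{lemma}

\begin{proof}
Among the cuts $1,\dots,L$, consider those that $W$ crosses only once. By Lemma~\ref{lem:cross}, their indices differ pairwise by at least $w+1$. So there are at most $\lceil L/(w+1)\rceil\le w$ of them. Each of the others is crossed at least three times.
\end{proof}

\subsection{The Lower Bound}

Combining the two cases gives our main result.

\begin{theorem}\label{th:hard}
For every $\varepsilon>0$, it is NP-hard to approximate the FTP within a factor of $3-\varepsilon$. Moreover, there are constants $\gamma>0$ and $\Delta$, depending only on $\varepsilon$, such that this holds for each of the following classes:
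\begin{enumerate}
\item[(i)] $m^\gamma$-crowded instances;
\item[(ii)] graphs of maximum degree $\Delta$ with positive edge lengths and exactly one robot at each node;
\item[(iii)] unweighted graphs of maximum degree $3$ with at most one robot at each node.
\end{enumerate}
\end{theorem}

\begin{proof}
Take $B=2$, and choose $w$ so large that
\[
\frac{3w^2-2w}{w^2+2w+1}>3-\varepsilon .
\]
By Lemmas~\ref{lem:yes} and~\ref{lem:no}, a $(3-\varepsilon)$-approximation on $G$ decides whether $\varphi$ is satisfiable. Each vertex of $G$ holds at least $|\varphi|$ robots, and $G$ has $|\varphi|^{O(1)}$ vertices. This proves (i).

For (ii), replace each vertex of layer $i$ by a path of $\rho_i$ nodes, with one robot on each. Distribute the incident edges of $G$ evenly over these nodes. Lemma~\ref{lem:sc}(a) gives $|\mathcal S_j|\le s_j^2k_j$, so a vertex of layer $i$ has degree $O(k_{i+1})=O(\rho_i)$ in $G$. The new graph therefore has degree bounded in terms of $w$.

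Give all the new path edges length $1/K$, where $K$ is $n$ times their number. No distance between robots has decreased, so Lemma~\ref{lem:no} still applies. No distance has increased by more than $1/n$, the total length of the new edges. The wake-up tree from Lemma~\ref{lem:yes} therefore has depth at most $L+2w+1$, which suffices by the choice of $w$.

For (iii), replace each vertex by a path that has one node for each of its robots and one further node for each incident edge. The maximum degree is now $3$. Choose the lengths as in (ii), multiply all of them by $K$, and subdivide each edge of length $K$ into unit edges. The size remains polynomial, and the gap is the same as in (ii).
\end{proof}

Since $B$ was arbitrary, the bound survives any constant relaxation of the degree constraint.

\begin{corollary}
For every $B\ge2$ and $\varepsilon>0$, it is NP-hard to distinguish the following two cases, given a rooted finite metric and a number $t$: there is a binary spanning tree of depth at most $t$; or every spanning tree with at most $B$ children per point has depth greater than $(3-\varepsilon)t$.
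\end{corollary}

\section{Crowded Swarms}

We now give the matching algorithm. A \emph{site tree} is a spanning tree on the $m\ge2$ sites, rooted at $v_0$. We first find a site tree of depth at most $t^*$ in which sites may have too many children. We then turn it into a schedule by borrowing robots.

Throughout this section, $b$ is an integer with $b\ge2$, and
\[
h=2\lceil\log_bm\rceil,\qquad \operatorname{cap}(v)=\rho(v)+1+b .
\]

\subsection{Site Trees of Small Height}

\begin{lemma}\label{lem:height}
There is a site tree of depth at most $t^*$ and height at most $h$ in which each site $v$ has at most $\operatorname{cap}(v)$ children.
\end{lemma}

\begin{proof}
In an optimal schedule, credit each site $u\ne v_0$ to one robot that reaches it first. Let the parent of $u$ be the previous site credited to that robot, or the robot's initial site if there is none. The tree distance from $v_0$ to $u$ is at most the time of the first visit to $u$. Each site $v$ has at most $\rho(v)+1$ children, and $v_0$ has at most $\rho(v_0)$.

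We reduce the height recursively. In a tree with $r$ vertices, repeatedly take a lowest vertex whose remaining subtree has more than $r/b$ vertices, put it into a set $X$, and remove that subtree. Then $|X|<b$. Deleting $X$ and the root from the original tree leaves components with at most $r/b$ vertices each.

Make every vertex of $X$ other than the root a child of the root. Each component stays attached to its old parent, which is the root or lies in $X$. Now recurse within each component. Each level of the recursion contributes at most $2$ to the height. A vertex receives new children only in the one call in which it is the root, and it receives fewer than $b$. Every new parent is an old ancestor, so by the triangle inequality the depth does not increase.
\end{proof}

\subsection{A Site Tree with Too Many Children}

The next lemma adapts the methods of~\cite{BCG,GKR,GKLLVX,Ro} to a bound on the depth. We include the proof for completeness.

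\begin{lemma}\label{lem:round}
In time $m^{O(h)}$ times a polynomial in the input size, one can deterministically compute a site tree of depth at most $t^*$ in which each site $v$ has at most $\kappa\operatorname{cap}(v)$ children, where $\kappa=O(h\log m)$.
\end{lemma}

\begin{proof}
For a bound $t$, consider all sequences of distinct sites that start at $v_0$, take at most $h$ steps, and have length at most $t$. They form a tree under the prefix order. We write $Q\succeq P$ if $Q$ equals or extends $P$. Introduce variables $y_P\ge0$, with $y_{(v_0)}=1$, subject to
\begin{align}
\sum_{Q\text{ ends at }u}y_Q&=1 &&\text{for every site }u,\label{eq:cover}\\
\sum_{Q\succeq P,\ Q\text{ ends at }u}y_Q&\le y_P&&\text{for all }P\text{ and }u,\label{eq:once}\\
\sum_{Q\text{ child of }P}y_Q&\le\operatorname{cap}(v)\,y_P&&\text{for all }v\text{ and all }P\text{ ending at }v.\label{eq:deg}
\end{align}
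The root paths of the tree in Lemma~\ref{lem:height} give a solution for $t=t^*$. Only $m^{O(h)}$ values of $t$ are relevant. We take the smallest one for which the system is feasible, and a solution $y$ for it.

In one \emph{trial} we keep the sequence $(v_0)$, and we keep each child $Q$ of a kept sequence $P$ independently with probability $y_Q/y_P$. This ratio is at most $1$ by~\eqref{eq:once}. We run $R=\lceil(h+1)\ln(4m)\rceil$ independent trials.

\emph{Coverage.} Fix a site $u$, and let $Z$ count the sequences kept in one trial that end at $u$. By~\eqref{eq:cover}, $\mathbb E Z=1$. Condition on keeping one such sequence $Q$. For each of its at most $h+1$ prefixes $P$, consider the kept sequences that end at $u$ and whose longest common prefix with $Q$ is $P$. By~\eqref{eq:once}, their expected number is at most $1$. Hence $\mathbb E Z^2\le h+1$, and
\[
\Pr[Z>0]\ge\frac{(\mathbb EZ)^2}{\mathbb EZ^2}\ge\frac1{h+1}.
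\]
So $u$ is left out of all trials with probability at most $1/(4m)$.

\emph{Degrees.} Fix a site $v$. Give a sequence $P$ the weight $\omega_P=1/\operatorname{cap}(v)$ if its next-to-last site is $v$, and the weight $0$ otherwise. Conditioned on keeping $P$, let $X_P$ be the total weight of the kept sequences $Q\succeq P$, and let $\mu_P=\mathbb EX_P$. By~\eqref{eq:once} and~\eqref{eq:deg}, $\mu_P\le\omega_P+1\le2$.

Put $\lambda=1/(8(h+1))$ and $\lambda_i=\lambda(1+4\lambda)^i$. Then $\lambda_i\le2\lambda$ for $i\le h+1$. We claim that
\[
\mathbb E\,e^{\lambda X_P}\le1+\lambda_i\mu_P
\]
whenever the subtree of $P$ has at most $i\le h+1$ levels. By independence and induction,
\[
\mathbb E\,e^{\lambda X_P}\le e^{\lambda\omega_P}\prod_{Q\text{ child of }P}\Bigl(1+\frac{y_Q}{y_P}\lambda_{i-1}\mu_Q\Bigr)\le e^{\lambda_{i-1}\mu_P},
\]
where the product is empty for a leaf. Since $\lambda_{i-1}\mu_P\le4\lambda$, the claim follows from $e^x\le1+x(1+x)$ for $0\le x\le1$.

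Let $Y_v$ be the total weight kept in all $R$ trials. The claim gives $\mathbb E\,e^{\lambda Y_v}\le e^{4\lambda R}$. With
\[
\kappa=\lceil4R+\lambda^{-1}\ln(4m)\rceil=O(h\log m)
\]
we obtain $\mathbb E\,e^{\lambda(Y_v-\kappa)}\le1/(4m)$.

\emph{The tree.} Let $\Phi$ be the number of sites left out of all trials plus $\sum_ve^{\lambda(Y_v-\kappa)}$. We have shown that $\mathbb E\,\Phi\le1/2$. Each trial uses one independent coin per sequence. After any of the coins have been fixed, the conditional expectation of each term of $\Phi$ can be evaluated to any required precision by one bottom-up pass per trial. The method of conditional expectations therefore finds an outcome with $\Phi<1$.

In this outcome every site ends some kept sequence, and $Y_v<\kappa$ for all $v$. Form the directed graph whose arcs are the steps of the kept sequences. Each site $v$ has out-degree at most $\kappa\operatorname{cap}(v)$ and is reachable from $v_0$ by a path of length at most $t\le t^*$. We return a shortest-path tree of this graph.
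\end{proof}

\subsection{A 3-Approximation}

\begin{theorem}\label{th:alg}
There is an absolute constant $c_0$ such that, for every integer $b\ge2$, the FTP on $(c_0b\log^2m)$-crowded instances has a deterministic $3$-approximation. Its running time is $m^{O(\lceil\log_bm\rceil)}$ times a polynomial in the input size.
\end{theorem}

\begin{proof}
Compute the site tree of Lemma~\ref{lem:round}, and put $\ell=4b\kappa$. Since $\kappa=O(\log^2m)$, we can choose $c_0$ so that $\rho(v)\ge2\ell$ for every $v\ne v_0$.

Each site $v\ne v_0$ sets aside $\ell$ of its robots as a \emph{loan} to its parent and retains the other $a(v)=\rho(v)-\ell$. The root retains all $a(v_0)=\rho(v_0)$ of its robots. In both cases $a(v)\ge\rho(v)/2$. The number of children of $v$ is therefore at most
\begin{equation}\label{eq:loan}
\kappa\operatorname{cap}(v)\le\kappa(b+2)\rho(v)\le\ell\,a(v).
\end{equation}

Suppose $v$ is reached at time $\theta$. If $v$ has at most $a(v)$ children, its retained robots go to them directly. Otherwise they go to the $a(v)$ children nearest to $v$. Let $\delta$ be the largest distance from $v$ to one of these.

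Each of these children, when reached, sends its loan to $v$. By time $\theta+2\delta$ there are $\ell\,a(v)$ loaned robots at $v$. By~\eqref{eq:loan}, this is enough to send one to every remaining child $u$. Such a child satisfies $d(v,u)\ge\delta$, so it is reached by time
\[
\theta+2\delta+d(v,u)\le\theta+3d(v,u).
\]

Loaned and retained robots are distinct, so no robot receives two tasks. By induction along the tree, each site is reached within three times its tree distance from $v_0$. The makespan is at most $3t^*$.
\end{proof}

Together with Theorem~\ref{th:hard}, this determines the best factor for crowded swarms.

\begin{corollary}\label{cor:tight}
Let $c=2c_0$.
\begin{enumerate}
\item[(a)] On $(c\log^2m)$-crowded instances, a factor of $3$ can be achieved in quasi-polynomial time. No smaller constant can, unless every problem in NP has a quasi-polynomial algorithm.
\item[(b)] For every fixed $\gamma>0$, a factor of $3$ can be achieved in polynomial time on $m^\gamma$-crowded instances. Unless $\mathrm P=\mathrm{NP}$, no smaller constant can be achieved for every $\gamma>0$.
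\end{enumerate}
\end{corollary}

\begin{proof}
For the algorithm in (a), take $b=2$. For (b), take $b=\lceil m^{\gamma/2}\rceil$, so that Theorem~\ref{th:alg} applies once $m$ exceeds a constant depending on $\gamma$. For smaller $m$, enumerate the site trees with at most $\rho(v_0)$ children at the root and at most $\rho(v)+1$ at every other site $v$. Each can be carried out as a schedule, and one of them is optimal by the first paragraph of the proof of Lemma~\ref{lem:height}.

Both lower bounds follow from Theorem~\ref{th:hard}(i), since $m^\gamma\ge c\log^2m$ for large $m$.
\end{proof}

The loans in Theorem~\ref{th:alg} require many robots at each site, so the proof does not extend to arbitrary instances. We nevertheless expect the constant to be the same.

\begin{conj}\label{conj}
For every $\varepsilon>0$, the FTP in arbitrary metric spaces has a quasi-polynomial-time $(3+\varepsilon)$-approximation.
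\end{conj}

\section{Conclusion}

We have raised the inapproximability of the Freeze-Tag Problem from $5/3$ to $3$, in weighted and in unweighted graphs. For crowded swarms we have shown that the factor $3$ can be attained. Both bounds come from the same maneuver: go out for help, come back, and go out again. Several questions remain.

\begin{enumerate}
\item Is Conjecture~\ref{conj} true? By Corollary~\ref{cor:tight}, an NP-hardness proof for a factor above $3$ would have to use sites with $O(\log^2m)$ robots, unless NP has quasi-polynomial algorithms.
\item Can the factor $3$ be achieved in polynomial time when each site holds only polylogarithmically many robots?
\item The degree bound in Theorem~\ref{th:hard}(ii) grows as $\varepsilon$ decreases. What is the best factor for graphs of maximum degree $5$ with a robot at every node, the class used in~\cite{ABFMS}?
\end{enumerate}

\end{document}
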